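# A short proof of the spreading speed and traveling wave theorems for nonlocal KPP equations in space-time periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rawal, Shen and Zhang proved a variational formula for the spreading speed of a nonlocal monostable equation in a space-time periodic habitat, and constructed continuous traveling waves at all larger speeds. We give a short, self-contained proof of both theorems. The speed formula is proved without eigenfunctions. A wide Gaussian is locally an exponential, so the linearized flow, which amplifies all exponentials in a suitable moving frame, also amplifies a wide Gaussian. Nonlocal dispersal immediately puts such a Gaussian below the solution. A single maximum principle estimate then gives all the convergence statements, including the continuity of the waves.

## 1. Introduction

### 1.1 The theorems

Consider

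$$u_t=Ku-u+u\,f(t,x,u),\qquad Kg(x)=\int_{\mathbb R^N}k(z)\,g(x+z)\,dz. \tag{1}$$

The kernel $k\ge0$ is continuous, vanishes for $|z|\ge r_0$, and satisfies $k(0)>0$ and $\int k=1$. It need not be symmetric. The function $f$ is $C^1$ on $\mathbb R\times\mathbb R^N\times[0,\infty)$ and *periodic*, meaning $T$-periodic in $t$ and periodic in $x$ under a lattice $\Gamma$.

Put $a(t,x)=f(t,x,0)$. For $p\in\mathbb R^N$ define

$$K_pg(x)=\int e^{-p\cdot z}k(z)g(x+z)\,dz,\qquad L_p=-\partial_t+K_p-1+a,\qquad \lambda(p)=\sup\operatorname{Re}\sigma(L_p),$$

where $L_p$ acts in the space of continuous periodic functions. Thus $\lambda(\mu\xi)$ is the principal spectrum point $\lambda_0(\xi,\mu,a_0)$ of [RSZ]. It need not be an eigenvalue. As in [RSZ], we assume:

* **(H1)** $f_u<0$ for $u\ge0$, and $f<0$ for large $u$.
* **(H2)** $\lambda(0)>0$.

For a unit vector $\xi$ let

$$c^*(\xi)=\inf_{\mu>0}\frac{\lambda(\mu\xi)}{\mu}.$$

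**Theorem 1 (spreading).** Equation (1) has a unique positive periodic solution $u^*$. Let $u$ be the solution with bounded continuous initial datum $u_0\ge0$. The following hold as $t\to\infty$.

* **(a)** If $u_0=0$ for $x\cdot\xi\gg1$ and $c>c^*(\xi)$, then $\sup_{x\cdot\xi\ge ct}u\to0$.
* **(b)** If $\inf_{x\cdot\xi\ll-1}u_0>0$ and $c<c^*(\xi)$, then $\sup_{x\cdot\xi\le ct}|u-u^*|\to0$.
* **(c)** If $\inf_{|x\cdot\xi|\le r}u_0>0$ for some $r>0$, and $-c^*(-\xi)<c_1\le c_2<c^*(\xi)$, then $\sup_{c_1t\le x\cdot\xi\le c_2t}|u-u^*|\to0$.
* **(d)** If $u_0$ has compact support and $c>\sup_\xi c^*(\xi)$, then $\sup_{|x|\ge ct}u\to0$.
* **(e)** If $u_0\not\equiv0$ and $0<c<\inf_\xi c^*(\xi)$, then $\sup_{|x|\le ct}|u-u^*|\to0$.

**Theorem 2 (waves).** Let $c>c^*(\xi)$, and let $\mu$ be the smallest positive root of $\lambda(\mu\xi)=c\mu$. Suppose that $\lambda(\mu\xi)$ is an eigenvalue of $L_{\mu\xi}$ with an eigenfunction $\phi\ge0$. Then there is a continuous function $\Psi(\zeta,t,x)$, periodic in $(t,x)$, with $0<\Psi\le u^*$, such that

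$$\Psi(x\cdot\xi-ct+s,\,t,\,x)$$

solves (1) on $\mathbb R\times\mathbb R^N$ for every $s\in\mathbb R$. Uniformly in $(t,x)$,

$$\lim_{\zeta\to-\infty}\Psi(\zeta,t,x)=u^*(t,x),\qquad \lim_{\zeta\to+\infty}\frac{\Psi(\zeta,t,x)}{e^{-\mu\zeta}\phi(t,x)}=1 .$$

Parts (a) and (b) give [RSZ, Theorem 4.1]. Theorem 2 gives [RSZ, Theorem 5.1], whose profile is $\Phi(x,t,z)=\Psi(x\cdot\xi,t,x+z)$. Indeed, $\Phi(x-ct\xi,t,z+ct\xi)$ is the solution with $s=-z\cdot\xi$ evaluated at $(t,x+z)$, and the other requirements of [RSZ, Definition 5.1] are immediate. These are the two main theorems of that paper.

Parts (a), (c), (d) and (e) give the supplementary Theorem 4.2 of [RSZ], with one correction. Part (2) of that theorem asserts (c) with $c_1=0$ without assuming $c^*(-\xi)>0$, and likewise for $-\xi$. This can fail for asymmetric kernels. Take $N=1$, $\int zk(z)\,dz<0$ and $f=\varepsilon-u$. Then $\lambda(p)=\int e^{-pz}k(z)\,dz-1+\varepsilon$, so $c^*(-1)<0<c^*(1)$ for small $\varepsilon>0$. By (a), $u(t,0)\to0$ for compactly supported data.

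### 1.2 Earlier work

For time-independent media, the speed formula is due to Shen and Zhang [SZ1, SZ2]. The waves are due to Coville, Dávila and Martínez [CDM] and Shen and Zhang [SZ3]. The space-time periodic theorems are due to Rawal, Shen and Zhang [RSZ]. Bao, Shen and Shen [BSS] extended them to cooperative systems.

The main difficulty is the lower bound on the speed. The proof in [RSZ] has four stages.

1. It imports existence criteria for principal eigenvalues from [RS].
2. It proves algebraic simplicity, in order to differentiate the eigenpair in $\mu$.
3. It adapts Weinberger's truncated sine subsolution [W], with a phase correction built from $\partial_\mu\phi/\phi$.
4. It approximates a general $a$ by coefficients for which a principal eigenvalue exists.

Convergence to $u^*$ is taken from the arguments of [SZ1]. For the waves, two semicontinuous solutions are constructed and then identified by a part metric argument.

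Other methods in related settings include abstract monotone systems [DL, FYZ] and generalized principal eigenvalues with homogenization [LZ]. Recently, Jin and Zhou [JZ] treated time-dependent, spatially homogeneous equations using truncated cosine subsolutions. Vo and Xin [VX] obtained a Freidlin–Gärtner formula for time-independent periodic systems, building on a theory of generalized and Dirichlet principal eigenvalues. The proofs I know for nonlocal equations in spatially periodic media all use eigenfunctions or correctors, for the equation itself or for approximations of it.

### 1.3 What is new

The contribution is the proof.

* The Gaussian argument of Section 3 replaces all four stages above. It uses no eigenfunction, corrector, truncation, approximation of coefficients or derivative of $\lambda$. It handles half-spaces, slabs and balls together.
* One estimate, Lemma 6, gives the existence and uniqueness of $u^*$, the convergence to $u^*$, the limit behind the wave, and *uniform* convergence of the approximate waves. Continuity of the wave is then automatic.

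We use only textbook facts: ODEs in Banach spaces, the spectral radius formula, and elementary convexity including the Hahn–Banach theorem. The proof also gives slightly more than [RSZ]. The convergence in (b), (c) and (e) has rate $O(1/t)$, and Theorem 2 needs an eigenfunction at only one exponent.

Several ingredients are classical. The set $W$ below and the large deviation viewpoint go back to Gärtner and Freidlin [GF]. Finkelshtein and Tkachov [FT] used Gaussian subsolutions for the hair-trigger effect in homogeneous nonlocal equations. The difference of two exponentials in Section 5 is the usual KPP subsolution, as in [D, SZ3, RSZ]. Lemma 6 is a localized, quantitative form of the familiar comparison of two KPP solutions through their ratio.

## 2. Preliminaries

We write $B_r(y)$ for a closed ball, $B_r=B_r(0)$, and $e_p(x)=e^{-p\cdot x}$. All functions grow at most exponentially in $x$, locally uniformly in $t$. "Comparison" always refers to the following standard fact.

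**Lemma 1.** Let $w$ and $w_t$ be continuous for $t\ge t_0$, with $w(t_0,\cdot)\le0$. Suppose that $w_t\le Kw+Bw$ wherever $w>0$, for a constant $B\ge0$. Then $w\le0$.

*Proof.* We have $w^+(t)\le\int_{t_0}^t(Kw^++Bw^+)\,ds$. The operator $K$ is bounded for each norm $\sup_x e^{-\rho|x|}|g(x)|$, so Gronwall's inequality gives $w^+=0$. ∎

Set $f=a$ for $u<0$. Then (1) is a locally Lipschitz ODE in $C_b(\mathbb R^N)$. By comparison with $0$ and with large constants, nonnegative data give global, bounded, nonnegative solutions. Uniform limits of solutions are solutions, by the integrated equation. When the solutions under discussion are bounded by $M$, we fix $A,\kappa>0$ such that

$$|f-1|\le A,\qquad|\nabla_xf|\le A,\qquad\kappa\le-f_u\le A\qquad\text{for }0\le u\le M .$$

The linearized equation

$$U_t=(K-1+a)U \tag{2}$$

is an ODE in each of the weighted spaces used in Lemma 1. Let $S(t)$ be its solution operator from time $0$. By comparison, $S(t)$ is positive, and solutions of (1) satisfy $u(t)\le S(t)u_0$. Also, every nonnegative solution $U$ of (1) or (2) satisfies, for $t\ge0$,

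$$U(s+t)\ge e^{-At}e^{tK}U(s)\ge e^{-At}U(s). \tag{3}$$

The next lemma says that the tails of $e^{tK}$ are heavier than those of every Gaussian.

**Lemma 2.** For all $t,\varepsilon>0$ there is $b>0$ such that

$$e^{tK}g(x)\ge b\int e^{-\varepsilon|z|^2}g(x+z)\,dz\qquad\text{for all }g\ge0\text{ and all }x.$$

*Proof.* The operator $K^n$ has kernel $k^{*n}$. Choose $\rho,k_0>0$ with $k\ge k_0$ on $B_{3\rho}$. Given $z$, let $n=\lfloor|z|/\rho\rfloor+1$. In the integral

$$k^{*n}(z)=\int k(y_1)k(y_2-y_1)\cdots k(z-y_{n-1})\,dy_1\cdots dy_{n-1},$$

restrict each $y_j$ to $B_\rho(jz/n)$. This gives $k^{*n}(z)\ge k_0^n|B_\rho|^{n-1}$. Hence

$$\frac{t^n}{n!}k^{*n}(z)\ge e^{-Cn\log(n+1)}\ge be^{-\varepsilon|z|^2},$$

with $C$ and $b$ independent of $z$. ∎

Define $w_p(t,x)=e^{p\cdot x}S(t)e_p(x)$. This is the $\Gamma$-periodic solution of $w_t=(K_p-1+a)w$ with $w(0)=1$. Comparison applies to this equation too, since multiplication by $e_p$ turns it into (2). The following is standard Floquet theory.

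**Lemma 3.** For all $p$,

$$\max_xw_p(nT,x)\ge e^{nT\lambda(p)}\quad(n\in\mathbb N),\qquad\lim_{t\to\infty}\frac1t\log\max_xw_p(t,x)=\lambda(p). \tag{4}$$

The function $\lambda$ is finite and convex, and $\lambda(p)/|p|\to\infty$ as $|p|\to\infty$.

*Proof.* Let $P(t)$ be the solution operator of $w_t=(K_p-1+a)w$ on $C(\mathbb R^N/\Gamma)$. It is invertible because the generator is bounded. By variation of constants, the periodic solutions of $(\alpha-L_p)w=h$ correspond to the solutions $w(0)$ of

$$\big(e^{\alpha T}P(T)^{-1}-I\big)w(0)=\int_0^Te^{\alpha s}P(s)^{-1}h(s)\,ds .$$

The right side can be any $g$: take $h(s)=\chi(s)e^{-\alpha s}P(s)g$ on $[0,T]$, with $\chi\in C_c(0,T)$ and $\int\chi=1$. So $\alpha\in\sigma(L_p)$ if and only if $e^{\alpha T}\in\sigma(P(T))$. Therefore $e^{T\lambda(p)}$ is the spectral radius of $P(T)$.

Positivity gives $\|P(t)\|=\max_xw_p(t,x)$. Since $P(s+nT)=P(s)P(T)^n$, the spectral radius formula gives (4).

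Hölder's inequality for the positive functional $g\mapsto S(t)g(x)$ gives $w_{\theta p+(1-\theta)q}\le w_p^\theta w_q^{1-\theta}$. So $\lambda$ is convex. Comparison with functions of $t$ alone gives $\lambda(p)\ge\int e^{-p\cdot z}k(z)\,dz-A$, which is superlinear because $k(0)>0$. ∎

The velocities at which the population will be shown to persist form the set

$$W=\{v\in\mathbb R^N:\ \gamma(v)>0\},\qquad\text{where}\quad\gamma(v)=\min_p\big(\lambda(p)-p\cdot v\big).$$

By Lemma 3, $\gamma$ is finite. It is concave, hence continuous. So $W$ is open and convex.

**Lemma 4.** The set $W$ is nonempty, and $\{v\cdot\xi:v\in W\}=(-c^*(-\xi),c^*(\xi))$.

*Proof.* A subgradient $v$ of $\lambda$ at $0$ has $\gamma(v)=\lambda(0)>0$. If $v\in W$, then $\pm v\cdot\xi\le c^*(\pm\xi)$, and the inequalities are strict because $W$ is open.

Conversely, let $c$ lie in the interval. Then $\lambda(\mu\xi)-c\mu$ is positive for every real $\mu$ and tends to infinity with $|\mu|$. So it has a minimum $m>0$. The linear form $\mu\xi\mapsto c\mu$ is thus dominated by the convex function $\lambda-m$. By the Hahn–Banach theorem it extends to a linear form with $p\cdot v\le\lambda(p)-m$ for all $p$. Then $v\in W$ and $v\cdot\xi=c$. ∎

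## 3. The Gaussian argument

**Proposition 5.** Let $V\subset W$ be compact, and let $\sigma,r,M>0$. There are $\tau,\delta>0$ with the following property. If $y\in\mathbb R^N$, and $0\le u\le M$ solves (1) with $u_0\ge\sigma$ on $B_r(y)$, then

$$u(t,y+tv)\ge\delta\qquad\text{for all }t\ge\tau,\ v\in V .$$

*Proof.* All constants below are independent of $x,y,p\in\mathbb R^N$ and $v\in V$.

**Step 1: all exponentials are amplified.** We find $\tau\in T\mathbb N$ such that

$$w_p(\tau,x)\ge4e^{\tau p\cdot v}\qquad\text{for all }x,\ p\text{ and }v\in V. \tag{5}$$

Since $a(t,x+h)\ge a(t,x)-A|h|$ and $w_p(0)=1$, comparison gives

$$w_p(t,x+h)\ge e^{-A|h|t}w_p(t,x).$$

Let $t=nT\ge1$. By (4), $w_p(t,\cdot)\ge e^{-A}e^{t\lambda(p)}$ on some ball of radius $1/t$, and hence on all its $\Gamma$-translates.

Fix $R$ so large that every ball of radius $R$ contains a $\Gamma$-translate of every unit ball. The set

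$$\{z:\ -p\cdot z\ge Tp\cdot v,\quad|z+Tv|\le2R\}$$

contains a ball of radius $R$. So it contains a ball of radius $1/t$ on which $w_p(t,x+z)\ge e^{-A}e^{t\lambda(p)}$. Apply (3) and Lemma 2, and integrate only over this small ball:

$$w_p(t+T,x)\ge b_0\int e^{-|z|^2}e^{-p\cdot z}w_p(t,x+z)\,dz\ge b_1t^{-N}e^{Tp\cdot v+t\lambda(p)}\ge b_1t^{-N}e^{t\gamma(v)}\,e^{(t+T)p\cdot v}.$$

Here $b_1>0$ does not depend on $t$, and $\min_V\gamma>0$. So (5) holds with $\tau=(n+1)T$ for large $n$.

**Step 2: a wide Gaussian is amplified.** Let $G(z)=e^{-\varepsilon|z|^2}$ and $G_y=G(\cdot-y)$. We find $\varepsilon\in(0,1]$ such that

$$S(\tau)G_y\ge2\,G_{y+\tau v}\qquad\text{for all }y\text{ and }v\in V. \tag{6}$$

Fix $x$ and $v$, and consider the positive linear functional

$$\Lambda g=S(\tau)[g(\cdot-x)](x+\tau v).$$

Expanding the square gives the key identity

$$G_y(x+z)=G_y(x)\,e_p(z)\,G(z),\qquad p=2\varepsilon(x-y).$$

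Hence $S(\tau)G_y(x+\tau v)=G_y(x)\,\Lambda(e_pG)$. It therefore suffices to show that $\Lambda(e_pG)\ge2$ for every $p$.

Uniformly in $x$ and $v$, we have

$$\Lambda e_p\ge4,\qquad\Lambda g\ge b_2\int_{B_1}g\quad(g\ge0),\qquad\Lambda\big(e^{\rho|z|}\big)\le C_\rho\quad(\rho>0).$$

The first bound is (5). The second follows from (3) and Lemma 2. The third holds because $\exp\big((e^{\rho r_0}+A)t+\rho|\cdot-x|\big)$ is a supersolution of (2).

The second bound gives $\Lambda(e_pG)\ge b_2e^{-1}\int_{B_1}e_p\ge2$ for $|p|\ge p_0$, where $p_0$ does not depend on $\varepsilon$. For $|p|\le p_0$, use $G\ge1-\varepsilon|z|^2\ge1-2\varepsilon e^{|z|}$ to get

$$\Lambda(e_pG)\ge4-2\varepsilon C_{p_0+1}\ge2$$

for small $\varepsilon$. This proves (6).

**Step 3: iteration.** Let $\hat u$ solve (1) with datum $\eta G_y$. On $[0,\tau]$ we have $\hat u\le\eta e^{(A+1)\tau}$. So for all small $\eta>0$, $f(t,x,\hat u)\ge a-(\log2)/\tau$ there. Comparison and (6) give

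$$\hat u(\tau)\ge\tfrac12S(\tau)(\eta G_y)\ge\eta\,G_{y+\tau v}. \tag{7}$$

Next use (3), Lemma 2 with $\varepsilon/2$, and the bound $|x'-x|^2\le2|x-y|^2+2r^2$ for $x'\in B_r(y)$. For small $\eta$ they give

$$u(\tau,x)\ge b_3\sigma\int_{B_r(y)}e^{-\varepsilon|x'-x|^2/2}\,dx'\ge\eta\,G_y(x).$$

Equation (1) is $\tau$-periodic in time. So (7) and induction give $u(j\tau)\ge\eta G_{y+(j-1)\tau v}$ for all $j\ge1$. Finally, for $j\tau\le t\le(j+1)\tau$, (3) gives

$$u(t,y+tv)\ge e^{-A\tau}\eta\,e^{-4\varepsilon\tau^2|v|^2}.\qquad∎$$

## 4. Convergence, and the proof of Theorem 1

**Lemma 6.** Let $M\ge1$, $R>0$, $\delta>0$ and $\eta\ge0$. Let $u,\tilde u$ solve (1) on $[t_0-R,t_0]\times\mathbb R^N$, with

$$0\le u\le M,\qquad0<\tilde u\le M,\qquad u\le M\tilde u,\qquad K\tilde u\le M\tilde u. \tag{8}$$

Put $q=u/\tilde u-1$. Suppose that at each point of the cone

$$Z=\{(t,x):\ t\le t_0,\ \ t_0-t+|x-x_0|\le R\}$$

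either $u\ge\delta$ or $|q|\le\eta$. Then

$$|q(t_0,x_0)|\le\max\Big\{\eta,\ \frac{M+M^2r_0}{\kappa\,\delta R}\Big\}.$$

*Proof.* We have $|q|\le M$, and the quotient rule gives

$$q_t=\int k(z)\frac{\tilde u(t,x+z)}{\tilde u(t,x)}\big(q(t,x+z)-q(t,x)\big)\,dz-\beta q, \tag{9}$$

where

$$\beta=-u\int_0^1f_u\big(t,x,\tilde u+s(u-\tilde u)\big)\,ds\ \ge\ \kappa u .$$

The function $-q$ also satisfies (9), so we may assume that $q(t_0,x_0)>\eta$.

Let $\theta=M/R$. On $[t_0-R,t_0]\times\mathbb R^N$, the function $q-\theta(t_0-t+|x-x_0|)$ is positive at $(t_0,x_0)$ and nonpositive where $t_0-t+|x-x_0|\ge R$. So it attains its maximum at a point $(t,x)\in Z$ with $t>t_0-R$.

At that point $q\ge q(t_0,x_0)>\eta$, and hence $u\ge\delta$. Maximality also gives $q_t\ge-\theta$ and $q(t,x+z)-q(t,x)\le\theta|z|$. Now (8) and (9) give

$$\kappa\delta\,q(t_0,x_0)\le\beta q\le\theta+Mr_0\theta.\qquad∎$$

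For bounded solutions with $\inf\tilde u>0$, condition (8) holds automatically once $M$ is large.

### Proof of Theorem 1

**The periodic state.** Let $u$ be the solution with $u_0\equiv1$. It is $\Gamma$-periodic. Proposition 5, applied with one $v\in W$ and all $y$, gives $u\ge\delta$ for $t\ge\tau$. Apply Lemma 6 to $u$ and $u(\cdot+jT,\cdot)$, with $\eta=0$ and $R=t-\tau$:

$$|u(t+jT,x)-u(t,x)|\le\frac C{t-\tau}\qquad(t>\tau,\ j\in\mathbb N).$$

So $u(t+nT,x)$ converges as $n\to\infty$, uniformly for $t$ bounded below, to a positive periodic solution $u^*$. Lemma 6 with $R\to\infty$ gives uniqueness.

**Parts (a) and (d).** For (a), choose $\mu>0$ with $\lambda(\mu\xi)<c\mu$. Since $u_0\le Ce_{\mu\xi}$, (4) gives, for $x\cdot\xi\ge ct$,

$$u(t,x)\le Ce^{-\mu x\cdot\xi}w_{\mu\xi}(t,x)\le Ce^{(\lambda(\mu\xi)-c\mu)t+o(t)}\to0 .$$

For (d), choose $c'$ with $c>c'>\sup c^*$. Lemma 4 shows that $c'>0$. By compactness of the sphere, there are finitely many unit vectors $\xi_i$ such that $\{|x|\ge ct\}\subset\bigcup_i\{x\cdot\xi_i\ge c't\}$ for all $t>0$. Apply (a) to each $\xi_i$.

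**Parts (b), (c) and (e).** Let $V\subset W$ be compact, and suppose that $u_0\ge\sigma>0$ on $B_r(y)$ for every $y$ in a set $Y$. We claim that

$$\sup_{x\in Y+tV}|u(t,x)-u^*(t,x)|=O(1/t). \tag{10}$$

Choose $\rho>0$ with $V'=V+B_\rho\subset W$, and take $\tau,\delta$ from Proposition 5 for $V'$. Choose $\theta\in(0,\frac12]$ with $2\theta(1+\max_V|v|)\le\rho$. Let $t_0\ge2\tau$ and $R=\theta t_0$, and let $x_0=y+t_0v$ with $y\in Y$ and $v\in V$.

On the cone $Z$ we have $t\ge t_0/2\ge\tau$ and

$$|x-y-tv|\le(1+|v|)R\le\rho t .$$

So $x\in y+tV'$, and therefore $u\ge\delta$ on $Z$. Lemma 6 with $\tilde u=u^*$ and $\eta=0$ gives (10).

It remains to choose $Y$ and $V$.

* For (b), take $Y=\{y\cdot\xi\le-h\}$ with $h$ large. Take $V=\{v\}$, where $v\in W$ and $v\cdot\xi>c$ (Lemma 4).
* For (c), take $Y=\xi^\perp$. Let $V$ be the segment joining points $v_1,v_2\in W$ with $v_i\cdot\xi=c_i$ (Lemma 4).
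* For (e), take $Y=\{y\}$ with $u_0(y)>0$, and $V=B_{c'}$ with $c<c'<\inf c^*$. Then $V\subset W$, because $\lambda(p)>c'|p|$ for all $p$.

In each case $Y+tV$ contains the required region for large $t$. ∎

## 5. Proof of Theorem 2

**Step 1: barriers.** The convex function $\nu\mapsto\lambda(\nu\xi)-c\nu$ is positive at $0$ and negative at some positive point. So its first positive zero $\mu$ exists, and we can fix $\nu\in(\mu,2\mu]$ with $\lambda(\nu\xi)<c\nu$.

Let $\psi=(c\nu-L_{\nu\xi})^{-1}1$, a real periodic function. By comparison and (4), $\psi(t,\cdot)\ge-Ce^{-c\nu t}w_{\nu\xi}(t,\cdot)$, and the right side tends to $0$ as $t\to\infty$. So $\psi\ge0$ by periodicity. At a zero of $\psi$ we would have $0=\psi_t=K_{\nu\xi}\psi+1$, which is impossible. Hence $\psi>0$.

For $s\in\mathbb R$ write $\zeta=x\cdot\xi-ct+s$, and set

$$E^s=e^{-\mu\zeta}\phi,\qquad\underline u^s=e^{-\mu\zeta}\phi-d\,e^{-\nu\zeta}\psi .$$

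The function $E^s$ solves (2). So $\phi>0$, by (3), Lemma 2 and periodicity.

Take $A$ for the bound $M=\max u^*$. Where $\underline u^s>0$ we have $e^{(\nu-\mu)\zeta}>d\psi/\phi$. We can therefore fix $d\ge A\max\phi^2$ so large that $\underline u^s>0$ implies both $\zeta\ge0$ and $E^s\le\min u^*$. Then $\underline u^s\le\min\{E^s,u^*\}$ everywhere. Where $\underline u^s>0$, it is a subsolution of (1), because $\nu\le2\mu$ gives

$$\underline u^s_t-(K-1+a)\underline u^s=-de^{-\nu\zeta}\le-A(E^s)^2\le\underline u^s\big(f(t,x,\underline u^s)-a\big).$$

**Step 2: approximate waves.** Let $u_n^s$ solve (1) for $t\ge-nT$, with value $\min\{E^s,u^*\}$ at $t=-nT$. This datum depends continuously on $s$ in the supremum norm. So $u_n^s(t,x)$ is jointly continuous in $(s,t,x)$.

Since $E^s$ decreases in $s$, Lemma 1 gives

$$\underline u^{s'}\le u_n^s\le\min\{E^s,u^*\}\qquad\text{for all }s'\ge s. \tag{11}$$

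From here on, constants are independent of $n,s,t,x$. Taking $s'=s$ in (11) gives

$$1-Ce^{-(\nu-\mu)\zeta}\le u_n^s/E^s\le1. \tag{12}$$

Fix $\zeta_0\ge0$ such that $\underline u^s\ge E^s/2$ where $\zeta\ge\zeta_0$. At a given point, apply (11) with $s'=s+(\zeta_0-\zeta)^+$. This gives $u_n^s\ge\frac12e^{-\mu\max\{\zeta,\zeta_0\}}\min\phi$. Hence

$$C^{-1}\min\{1,e^{-\mu\zeta}\}\le u_n^s\le C\min\{1,e^{-\mu\zeta}\}. \tag{13}$$

**Step 3: uniform convergence.** Let $j\ge n$. By (13) and the compact support of $k$, all pairs $(u,\tilde u)=(u_j^s,u_n^s)$ satisfy (8) with one constant $M$.

Given $\eta>0$, (12) provides $\zeta_\eta$ such that $|u_j^s/u_n^s-1|\le\eta$ where $\zeta\ge\zeta_\eta$. Where $\zeta\le\zeta_\eta$, (13) gives $u_j^s\ge\delta_\eta>0$. Lemma 6 with $R=t+nT$ now gives

$$\Big|\frac{u_j^s(t,x)}{u_n^s(t,x)}-1\Big|\le\max\Big\{\eta,\ \frac{C}{\delta_\eta\,(t+nT)}\Big\}\qquad(t>-nT).$$

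So $u_n^s(t,x)$ converges as $n\to\infty$, uniformly in $s$, in $x$, and for $t$ bounded below. The limit $U^s(t,x)$ is jointly continuous in $(s,t,x)$. For each $s$ it solves (1) for all $t\in\mathbb R$ and satisfies (11)–(13).

**Step 4: the profile.** For $\ell\in\Gamma$, uniqueness for (1) gives

$$u_n^s(t,x+\ell)=u_n^{s+\ell\cdot\xi}(t,x),\qquad u_n^s(t+T,x)=u_{n+1}^{s-cT}(t,x).$$

Letting $n\to\infty$ shows that the continuous function

$$\Psi(\zeta,t,x)=U^{\zeta-x\cdot\xi+ct}(t,x)$$

is periodic in $(t,x)$. By construction, $\Psi(x\cdot\xi-ct+s,t,x)=U^s(t,x)$ solves (1), and $0<\Psi\le u^*$. The limit as $\zeta\to+\infty$ follows from (12).

Finally, suppose that $\zeta(t_0,x_0)=-h<0$, and put $R=h/(1+|c|)$. On the cone $Z$ we have $\zeta\le0$, so $U^s\ge1/C$ there by (13). Lemma 6 with $\tilde u=u^*$ and $\eta=0$ gives

$$\sup_{t,x}|\Psi(-h,t,x)-u^*(t,x)|\le C'/h .$$

This gives the limit as $\zeta\to-\infty$. ∎

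## References

[BSS] X. Bao, W. Shen, Z. Shen, Spreading speeds and traveling waves for space-time periodic nonlocal dispersal cooperative systems, *Commun. Pure Appl. Anal.* 18 (2019), 361–396.

[CDM] J. Coville, J. Dávila, S. Martínez, Pulsating fronts for nonlocal dispersion and KPP nonlinearity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 30 (2013), 179–223.

[D] O. Diekmann, Thresholds and travelling waves for the geographical spread of infection, *J. Math. Biol.* 6 (1978), 109–130.

[DL] W. Ding, X. Liang, Principal eigenvalues of generalized convolution operators on the circle and spreading speeds of noncompact evolution systems in periodic media, *SIAM J. Math. Anal.* 47 (2015), 855–896.

[FT] D. Finkelshtein, P. Tkachov, The hair-trigger effect for a class of nonlocal nonlinear equations, *Nonlinearity* 31 (2018), 2442–2479.

[FYZ] J. Fang, X. Yu, X.-Q. Zhao, Traveling waves and spreading speeds for time-space periodic monotone systems, *J. Funct. Anal.* 272 (2017), 4222–4262.

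[GF] J. Gärtner, M. I. Freidlin, The propagation of concentration waves in periodic and random media, *Dokl. Akad. Nauk SSSR* 249 (1979), 521–525.

[JZ] Z. Jin, T. Zhou, Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels, arXiv:2606.15226 (2026).

[LZ] X. Liang, T. Zhou, Spreading speeds of nonlocal KPP equations in almost periodic media, *J. Funct. Anal.* 279 (2020), 108723.

[RS] N. Rawal, W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, *J. Dynam. Differential Equations* 24 (2012), 927–954.

[RSZ] N. Rawal, W. Shen, A. Zhang, Spreading speeds and traveling waves of nonlocal monostable equations in time and space periodic habitats, *Discrete Contin. Dyn. Syst.* 35 (2015), 1609–1640; arXiv:1307.6576.

[SZ1] W. Shen, A. Zhang, Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats, *J. Differential Equations* 249 (2010), 747–795.

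[SZ2] W. Shen, A. Zhang, Stationary solutions and spreading speeds of nonlocal monostable equations in space periodic habitats, *Proc. Amer. Math. Soc.* 140 (2012), 1681–1696.

[SZ3] W. Shen, A. Zhang, Traveling wave solutions of spatially periodic nonlocal monostable equations, *Comm. Appl. Nonlinear Anal.* 19 (2012); arXiv:1202.2452.

[VX] H.-H. Vo, M.-Z. Xin, Generalized principal eigenvalues of spatially periodic nonlocal operators with applications to noncooperative KPP systems, arXiv:2611.01667 (2026).

[W] H. F. Weinberger, Long-time behavior of a class of biological models, *SIAM J. Math. Anal.* 13 (1982), 353–396.
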